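\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}
\begin{titlepage}
\title{Formation and stability of the $f_1=0$ singularity in scalar-tensor gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}
\vspace*{1truecm}
\begin{abstract}
The singularity at which the Einstein frame kinetic term of scalar-tensor gravity vanishes has been said to be dynamically avoided in flat and closed Friedmann universes. It is shown that these universes reach it in a finite time whenever they lie in the adjacent region of negative gravitational coupling. Without any symmetry, the singularity is proved to be nonlinearly stable, the solutions that reach it transversally are parametrized by data on it, and the rate of curvature blow-up is found. At a simple zero these solutions have a unique continuation without a surface layer, in which the scalar field is reflected.
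\end{abstract}
\end{titlepage} \clearpage

In Ref.~\cite{Faraoni04}, Faraoni discussed two kinds of singularities of the theories with action
\be \label{action}
S=\int d^4x\,\sqrt{-g}\left[\frac{f(\phi)}{2}\,R-\frac{\omega(\phi)}{2}\,\nabla^c\phi\,\nabla_c\phi-V(\phi)\right]+S^{(m)} \;.
\ee
The first kind occurs at the zeros of $f$ \cite{Starobinsky81}. The second, which is the subject of this paper, occurs at the zeros of \cite{note1}
\be
f_1(\phi)\equiv \omega f+\frac{3}{2}\,f'^{\,2} \;,
\ee
where a prime denotes $d/d\phi$. In a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe with curvature index $K$ and matter density $\rho$, the Hamiltonian constraint reads
\be \label{Jordanconstraint}
\frac{f_1\,\dot{\phi}^2}{6f^2}=\left(H+\frac{\dot{f}}{2f}\right)^2+\frac{K}{a^2}-\frac{\rho+V}{3f} \;.
\ee
For $f<0$, $K\geq 0$, $V\geq 0$ and $\rho\geq 0$ the right hand side is positive, apart from trivial cases, so that $f_1>0$. Extending Refs.~\cite{FutamaseMaeda89,Amendola90}, Faraoni concluded that the $f_1=0$ singularity is dynamically avoided in these universes. The inequality is correct at every regular instant. However, it does not prevent $f_1$ from tending to zero in a finite time while $\dot{\phi}$ diverges, and we shall see that this is what happens.

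Other authors have assessed the singularity differently. It was identified for $f=(8\pi G)^{-1}-\xi\phi^2$ in Ref.~\cite{FutamaseMaeda89}. Abramo {\em et al.} \cite{Abramo03} found that the Kretschmann scalar generically diverges there in Bianchi~I models, including flat FLRW ones. In the work closest to ours \cite{Abramo03b} they argued, from the divergence of the phase space flow of these models, that the singular set has an attracting neighbourhood (see also Ref.~\cite{Jarv09} for the FLRW phase space). Bojowald and Kagan \cite{BojowaldKagan06} regarded it instead as an artifact of the conformal transformation, and Ref.~\cite{FaraoniLT08} studied the breakdown of the Cauchy problem by means of examples. For inhomogeneous spacetimes, formal series are available for the sudden singularities of Brans-Dicke theory \cite{BCT20}, but there $f_1$ is constant. We know of no existence or stability theorem for the $f_1=0$ singularity without symmetry. Such a theorem is proved here, together with a global result for the universes of Ref.~\cite{Faraoni04}.

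Let $f$, $\omega$ and $V$ be smooth. Matter is either absent or a perfect fluid minimally coupled to $g_{ab}$, with $T_{ab}=(\rho+P)u_au_b+Pg_{ab}$, $\rho>0$, and a smooth equation of state $P(\rho)$. We call $\phi_1$ a {\em wall} if it is a zero of $f_1$ of finite order $m$ with $f(\phi_1)\neq 0$ and $f'(\phi_1)\neq 0$ \cite{note2}. We work on the side $\phi>\phi_1$; the other side is obtained from $\phi\rightarrow-\phi$. Let $\epsilon$ and $\sigma$ be the signs of $f$ and $f_1$ just above $\phi_1$, and introduce the Einstein frame variables
\be
\tg_{ab}=|f|\,g_{ab}\;,\qquad \chi=\int_{\phi_1}^{\phi}\kappa\,d\phi\;,\qquad \kappa=\frac{\sqrt{|f_1|}}{|f|}\;,\qquad U=\frac{\epsilon V}{f^2}\;.
\ee
With $T=g^{ab}T_{ab}$, the field equations are
\begin{align}
\tilde{R}_{ab}&=\Theta_{ab}\equiv\sigma\,\partial_a\chi\,\partial_b\chi+U\tg_{ab}+\frac{1}{f}\left(T_{ab}-\frac{T}{2}\,g_{ab}\right), \label{E1}\\
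\tilde{\Box}\chi&=\frac{\sigma J}{\kappa}\;,\qquad J\equiv U'+\frac{\epsilon f'\,T}{2f^3}\;, \label{E2}\\
\nabla^aT_{ab}&=0\;. \label{E3}
\end{align}
The wall lies at $\chi=0$, where $1/\kappa$ diverges.

Suppose that the level sets of $\phi$ are spacelike copies of a closed 3-manifold $\Sigma$ (a torus for flat FLRW universes). Let $n^a$ be their $\tg$-unit normal, pointing towards increasing $\phi$, and orient $u^a$ in the same way. This direction may be the future or the past. The {\em data} on a level set are the metric $h_{ij}$ induced by $\tg_{ab}$, the extrinsic curvature $k_{ij}=\frac12{\cal L}_nh_{ij}$, the speed $v=n^a\partial_a\chi$, and the fluid variables $\psi=(\rho,u_i)$. Data are always understood to be smooth, with $h_{ij}$ positive definite, $v>0$ and, if a fluid is present, $\rho>0$. They obey the constraints
\be \label{constraints}
\begin{split}
R(h)+(\tr k)^2-k_{ij}k^{ij}&=\sigma v^2+2U+\frac{2}{f}\,T_{ab}n^an^b\;,\\
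D^jk_{ij}-D_i\tr k&=\frac{1}{f}\,T_{ia}n^a\;.
\end{split}
\ee
These do not contain $\kappa$, and so they remain meaningful at $\phi=\phi_1$. We say that a solution {\em reaches the wall} (transversally) if it contains a region $(\phi_1,\phi_2]\times\Sigma$ in which
\be \label{normalform}
d\tilde{s}^2=-v^{-2}d\chi^2+h_{ij}\,dx^idx^j
\ee
and $(h,k,v,\psi)$ converge in $C^\infty(\Sigma)$ to a set of data as $\phi\rightarrow\phi_1$. The limits are called {\em wall data}.

Our results are the following. In statements 3--5 the fluid, if present, satisfies $\rho+P>0$ and $0<c_s^2\equiv dP/d\rho\leq 1$. Statements 2--5 assume no symmetry and no sign for $f$, $f_1$, $\omega$ or $V$.
\begin{enumerate}

\item Consider a FLRW solution with $K=0$ or $+1$, $V\geq 0$ and $|P|\leq\rho$. Suppose that $\phi=\phi_0$ at some instant and that $f<0<f_1$ on $(\phi_1,\phi_0]$. If the universe is both flat and empty, suppose also that $V>0$ on $[\phi_1,\phi_0]$. Then the solution reaches the wall in a finite proper time, in the time direction in which $\phi$ decreases. Whenever $V>0$ this time is at most
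\be \label{lifetime}
\tau_{max}=\int_{\phi_1}^{\phi_0}\sqrt{\frac{f_1}{2|f|V}}\;d\phi\;,
\ee
whatever the remaining initial conditions.

\item Let a solution reach the wall, and let $\tau$ be the Jordan frame proper time from the wall along a line of constant $x^i$ in eq.~(\ref{normalform}). As $\tau\rightarrow 0$ the curvature of $\tg_{ab}$ stays bounded, $\phi-\phi_1$ is asymptotic to a positive multiple of $\tau^{2/(m+2)}$, and the Jordan frame curvature diverges according to
\be \label{rate}
R\simeq\frac{6m}{(m+2)^2}\,\frac{f'(\phi_1)}{f(\phi_1)}\,\frac{\phi-\phi_1}{\tau^2}\;,\qquad R_{abcd}R^{abcd}\simeq\frac{R^2}{3}\;.
\ee
Here $\simeq$ means that the ratio tends to one. For a simple zero, $R\propto\tau^{-4/3}$.

\item Every set of data satisfying eqs.~(\ref{constraints}) at $\phi=\phi_1$ is the wall data of a solution. Near the wall this solution is unique up to diffeomorphisms, and $(h,k,v,\psi)$ are smooth functions of $\sqrt{\phi-\phi_1}$ and $x^i$.

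\item All data satisfying eqs.~(\ref{constraints}) at a level $\phi_0\in(\phi_1,\phi_1+\delta^2]$ evolve to the wall. Here $\delta>0$ depends only on the theory, on $\Sigma$, on a bound for the $H^4(\Sigma)$ norms of the data, and on a compact set of allowed values containing their range. Moreover, reaching the wall is stable. Suppose that a globally hyperbolic solution with $ff_1\neq0$ reaches it along level sets that are Cauchy surfaces. Then so do the developments of all Cauchy data sufficiently close to its own in $C^\infty$, and their wall data are close to its wall data.

\item If $m=1$, a solution that reaches the wall can be continued through it as a distributional solution of the Jordan frame equations, with $\phi>\phi_1$ on both sides. This is the only continuation that reaches the wall from the other side with matching $h$, $k$ and $\psi$.

\end{enumerate}

We begin with statement 1. Let $\tilde{a}=\sqrt{|f|}\,a$, and let $\tilde{t}$ and $\tilde{H}$ be the proper time and Hubble rate of $\tg_{ab}$, so that $v=d\chi/d\tilde{t}$. For $\epsilon=-1$ and $\sigma=+1$, eq.~(\ref{E1}) gives
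\begin{align}
v^2&=6\tilde{H}^2+Q\;,\qquad Q\equiv\frac{6K}{\tilde{a}^2}+\frac{2(V+\rho)}{f^2}\;, \label{F1}\\
\frac{d\tilde{H}}{d\tilde{t}}&=-\frac{v^2}{2}+\frac{K}{\tilde{a}^2}+\frac{\rho+P}{2f^2}\;. \label{F2}
\end{align}
Equation (\ref{F1}) is eq.~(\ref{Jordanconstraint}) in the new variables. By hypothesis $Q>0$, so $v$ never vanishes: the positivity that yields $f_1>0$ also prevents the field from turning back. Follow the maximal solution in the direction of decreasing $\chi$. It covers an interval $(\chi_*,\chi_0]$ with $\chi_*\geq0$, on which we use $\chi$ as the independent variable.

By eq.~(\ref{F1}), $|d\ln\tilde{a}/d\chi|=|\tilde{H}/v|\leq1/\sqrt{6}$. Hence $\tilde{a}$ and $a$ have finite positive limits at $\chi_*$. So does $\rho$, if a fluid is present, because $|d\ln\rho/d\ln a|\leq6$. It follows that $Q$ has a finite positive limit. The sum of the last two terms in eq.~(\ref{F2}) lies between $0$ and $Q/2\leq v^2/2$, and therefore
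\be
\left|\frac{d\tilde{H}}{d\chi}\right|\leq\frac{v}{2}\leq\frac{\sqrt{6}\,|\tilde{H}|+\sqrt{Q}}{2}\;.
\ee
By Gronwall's inequality $\tilde{H}$ is bounded, and then it has a finite limit. Thus $v$ has a finite positive limit and the elapsed time is finite. If $\chi_*$ were positive, the limit would be a regular point of the equations and the solution could be prolonged. Hence $\chi_*=0$, and the wall is reached. The Jordan frame time is $\int d\chi/(v\sqrt{|f|})$, and $v\geq\sqrt{2V}/|f|$ gives the bound (\ref{lifetime}) \cite{note3}.

As an example, take $\omega=1$ and $f=(8\pi G)^{-1}-\xi\phi^2$ with $0<\xi<1/6$, and let $V$ be positive for $\phi\neq0$. Then $f_1=(8\pi G)^{-1}-\xi(1-6\xi)\phi^2$ has two simple zeros. A flat or closed FLRW universe with $f<0$ at some instant has $f_1>0$ there by eq.~(\ref{Jordanconstraint}), and statement 1 applies. Consequently, these universes avoid the $f_1=0$ singularity {\em if and only if $f$ is never negative}. One that passes from $f>0$ to $f<0$ meets the singularity in its future.

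Let us now drop all symmetry assumptions and prove statement 2. Components refer to a $\tg$-orthonormal frame containing $n^a$. By eq.~(\ref{E1}), $\tilde{R}_{ab}$ is bounded. The Gauss and Codazzi equations bound the components of the Riemann tensor with at most one normal index, and the others follow from these and from $\tilde{R}_{ij}$. The tangential and mixed components of $\tn_a\tn_b\chi$ are $-vk_{ij}$ and $D_iv$, while its normal component is $O(\kappa^{-1})$ by eq.~(\ref{E2}). Write $g_{ab}=e^{2w}\tg_{ab}$ with $w=-\frac12\ln|f|$. Since $\partial_aw=-(w'/\kappa)\,v\,n_a$,
\be
\tn_a\tn_bw=B\,n_an_b+O(\kappa^{-2})\;,\qquad B\equiv\frac{f'\,v^2}{2f\kappa^2}\,\frac{\kappa'}{\kappa}\;.
\ee
The first term dominates, because $\kappa'/\kappa\simeq m/[2(\phi-\phi_1)]$. The transformation law of the Ricci tensor gives
\be
\begin{split}
R_{ab}&=\tilde{R}_{ab}-2\tn_a\tn_bw+2\,\partial_aw\,\partial_bw-\left(\tilde{\Box}w+2\,\tg^{cd}\partial_cw\,\partial_dw\right)\tg_{ab}\\
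&=B\left(\tg_{ab}-2n_an_b\right)+O(\kappa^{-2})\;.
\end{split}
\ee
Thus $R\simeq6|f|B$ and $R_{ab}R^{ab}\simeq12f^2B^2\simeq R^2/3$. The Weyl tensor is bounded by conformal invariance, so $R_{abcd}R^{abcd}\simeq2R_{ab}R^{ab}-R^2/3\simeq R^2/3$. Since $\kappa$ is asymptotic to a multiple of $(\phi-\phi_1)^{m/2}$,
\be
\tau=\int_{\phi_1}^{\phi}\frac{\kappa\,d\phi}{v\sqrt{|f|}}\simeq\frac{2\kappa\,(\phi-\phi_1)}{(m+2)\,v\sqrt{|f|}}\;.
\ee
This gives the behaviour of $\phi-\phi_1$, and eliminating $v/\kappa$ from $B$ gives eq.~(\ref{rate}).

We turn to statements 3 and 4. The difficulty is that the source in eq.~(\ref{E2}) is singular on a hypersurface whose position is unknown. We first write the equations as a symmetric hyperbolic system in a wave gauge \cite{HawkingEllis,ChoquetBruhat}. We then take the scalar field as an independent variable {\em without} transforming the tensor components. This is the partial hodograph transformation familiar from free boundary problems \cite{KinderlehrerNirenberg77}. After a further change of time variable the system will have smooth coefficients.

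The following standard theorem will be used \cite{Kato75}. Consider a quasilinear system ${\cal A}^0\partial_sW+{\cal A}^i\hat{D}_iW={\cal F}$ for a section $W$ of a vector bundle over $\Sigma$. Let the coefficients be smooth functions of $(s,x,W)$ on an open set, with symmetric matrices and ${\cal A}^0$ positive definite. Then smooth data at $s=s_0$ have a unique smooth solution for $|s-s_0|\leq\delta$, which depends continuously on the data in $C^\infty$. For $s_0$ in a compact interval, $\delta$ depends only on an $H^3$ bound for the data and on a compact subset of the open set containing their values. Existence and uniqueness persist if ${\cal A}^0$ is $C^1$ in $s$ and the other coefficients are only continuous in $s$, in each case together with all $(x,W)$-derivatives. The solution is then $C^1$ in $s$ with values in $C^\infty(\Sigma)$.

Fix a Riemannian metric $\hat{h}$ on $\Sigma$, with connection $\hat{D}$. Let $\hn$ be the connection of $\hat{g}=-dt^2+\hat{h}$ on $\mathbb{R}\times\Sigma$, so that $\hn_0=\partial_t$. Put $C^c=\tg^{ab}(\tilde{\Gamma}^c_{ab}-\hat{\Gamma}^c_{ab})$ and replace eq.~(\ref{E1}) by the reduced equation
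\be \label{reduced}
\tilde{R}_{ab}-\tn_{(a}C_{b)}=\Theta_{ab}\;.
\ee
Equations (\ref{reduced}) and (\ref{E2}) have the form $\tg^{cd}\hn_c\hn_dz=Z$, with $z=\tg_{ab}$ or $z=\chi$, and $Z$ contains no second derivatives. In terms of $z_c=\hn_cz$ they become
\be \label{firstorder}
\begin{split}
-\tg^{00}\hn_0z_0-2\tg^{0i}\hn_iz_0-\tg^{ij}\hn_iz_j&=-Z\;,\\
\tg^{ij}\left(\hn_0z_j-\hn_jz_0\right)&=0\;,
\end{split}
\ee
to which we add $\hn_0z=z_0$ for the metric only. We denote $z_c$ by $\gamma_{cab}$ for the metric and by $p_c$ for the scalar.

For the fluid we use the symmetrizing variable $\beta_a=u_a/\mu$, where $\mu=\exp\int dP/(\rho+P)$ (cf.~Ref.~\cite{RuggeriStrumia81}). Since $\mu=(-g^{ab}\beta_a\beta_b)^{-1/2}$ increases strictly with $\rho$, the covector $\beta_a$ determines $\rho$ and $u_a$. Equation (\ref{E3}) becomes $M^{abc}\nabla_a\beta_c=0$, where
\be
M^{abc}=\frac{\partial T^{ab}}{\partial\beta_c}=\mu(\rho+P)\left[u^ag^{bc}+u^bg^{ac}+u^cg^{ab}+\left(3+c_s^{-2}\right)u^au^bu^c\right].
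\ee
If $\zeta_a$ is timelike and $\zeta_au^a=1$, then in the rest frame of the fluid
\be
M^{abc}\zeta_aq_bq_c=\mu(\rho+P)\left(c_s^{-2}q_0^2+2q_0\,\vec{\zeta}\cdot\vec{q}+|\vec{q}\,|^2\right),
\ee
which is positive definite because $|\vec{\zeta}\,|<1\leq c_s^{-1}$. The connection $\nabla$ differs from $\tn$ by terms linear in $\partial_aw=w'p_a/\kappa$.

Altogether, $W=(\tg_{ab},\gamma_{cab},p_a,\beta_a)$ satisfies
\be \label{system}
A^c\,\hn_cW=F_0+\frac{1}{\kappa}\,F_1\;.
\ee
The coefficients $A^c$, $F_0$ and $F_1$ are smooth functions of $(x,\phi,W)$, also at $\phi=\phi_1$. The matrices $A^c$ are symmetric and block diagonal, with one block each for $(\tg,\gamma)$, $p$ and $\beta$. The matrix $A^0$ is positive definite when $\tg^{00}<0$, $\tg^{ij}$ is positive definite and $u^0>0$. The term $F_1$ has no component in the metric block.

Now regard $W$ and $t$ as functions of $(\chi,x)$, so that $\hn_c$ is replaced by $p_c\partial_\chi+\delta^i_c\hat{D}_i$. Then set
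\be \label{sdef}
\phi=\phi_1+s^2\;,\qquad\kappa=s^m\,\hat{\kappa}(s^2)\;,\qquad\lambda(s)\equiv\frac{d\chi}{ds}=2s\kappa\;,
\ee
where $\hat{\kappa}$ is smooth and positive near zero. Multiplying eq.~(\ref{system}) by $\lambda$, we obtain
\be \label{hodograph}
(A^cp_c)\,\partial_sW+\lambda A^i\hat{D}_iW=\lambda F_0+2sF_1\;,\qquad\partial_st=\frac{\lambda}{p_0}\;.
\ee
{\em All the coefficients are smooth at $s=0$.} The first equation does not involve $t$, which is found afterwards by integration.

Let data satisfying eqs.~(\ref{constraints}) be given at a level $s=s_0\geq0$. On this level we prescribe
\be \label{initial}
t=0\;,\quad\tg=-dt^2+h\;,\quad\gamma_{iab}=\hat{D}_i\tg_{ab}\;,\quad\gamma_{0ij}=2k_{ij}\;,\quad p=v\,dt\;.
\ee
We obtain $\beta_a$ from $\psi$, and we fix the four components $\gamma_{00a}$ by $C_a=\tg^{cd}(\gamma_{cda}-\frac12\gamma_{acd})=0$. Initially $A^cp_c=vA^0$ is positive definite. We apply the existence theorem on the open set where $A^0$ and $A^cp_c$ are positive definite, $p_a$ is timelike and $p_0>0$. It gives a smooth solution for $|s-s_0|\leq\delta$, with $\delta$ as described in statement 4. If $s_0\leq\delta$, this interval contains $s=0$. We must check that the part $s>0$ solves the field equations.

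First we recover $p_a=\partial_a\chi$. For the scalar, the second of eqs.~(\ref{firstorder}) has become $p_0\partial_sp_j-p_j\partial_sp_0=\lambda\,\partial_jp_0$. Hence
\be
\partial_s\left(\frac{p_j}{p_0}+\partial_jt\right)=\frac{\lambda\,\partial_jp_0}{p_0^2}+\partial_j\!\left(\frac{\lambda}{p_0}\right)=0\;.
\ee
The bracket vanishes initially, and therefore always. As a function of $(\chi,x)$, $t$ is $C^1$ up to $\chi=0$, with $\partial_\chi t=1/p_0>0$. It can thus be inverted to give a $C^1$ function $\chi(t,x)$, smooth where $\chi>0$, and
\be
d\chi=p_0\left(dt-\partial_jt\,dx^j\right)=p_a\,dx^a\;.
\ee
Undoing the change of variables shows that eq.~(\ref{system}) holds for $\chi>0$.

Next we recover $\gamma_{cab}=\hn_c\tg_{ab}$. Since $F_1$ is absent from the metric block, that block of eq.~(\ref{hodograph}) can be divided by $\lambda$. It shows that $\partial_\chi\tg$ and $\partial_\chi\gamma$ are continuous up to $\chi=0$, so $\tg$ and $\gamma$ are $C^1$ functions of $(t,x)$ up to the wall. The equations give $\gamma_{0ab}=\partial_t\tg_{ab}$ and $\partial_t(\gamma_{jab}-\hn_j\tg_{ab})=0$. The last bracket is continuous and vanishes initially. Therefore $\gamma=\hn\tg$, and $\tg_{ab}$ {\em is $C^2$ up to the wall}. Equations (\ref{reduced}), (\ref{E2}) and (\ref{E3}) hold for $\chi>0$.

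It remains to show that $C_a=0$. Equation (\ref{E3}) implies $\tn^a(T_{ab}/f)=-\epsilon f'T\,\partial_b\phi/(2f^3)$, whence
\be
\tn^a\left(\Theta_{ab}-\frac12\,\tg_{ab}\,\tg^{cd}\Theta_{cd}\right)=\left(\sigma\tilde{\Box}\chi-\frac{J}{\kappa}\right)\partial_b\chi=0\;.
\ee
The Bianchi identity applied to eq.~(\ref{reduced}) then gives $\tilde{\Box}C_b+\tilde{R}_b{}^aC_a=0$ for $\chi>0$. On the initial surface $C_a=0$ by construction. Equation (\ref{reduced}) holds there, by continuity if $s_0=0$, and the constraints (\ref{constraints}) yield $n^b(\tn_{(a}C_{b)}-\frac12\tg_{ab}\tn^cC_c)=0$. The tangential derivatives of $C_a$ vanish, so this forces the normal derivative to vanish as well.

Let $E(\chi)$ be the integral of $|C|^2+|\hn C|^2$ over a level set, with norms taken in the metric $dt^2+\hat{h}$. Because $\tg_{ab}$ is $C^2$ up to the wall, the wave equation for $C_a$ has a $C^1$ principal part and bounded lower order coefficients. The level sets are uniformly spacelike and $v$ is bounded away from zero. The usual energy inequality therefore gives $E(\chi)\leq\mbox{const}\cdot E(\bar{\chi})$ for any two positive levels, with a constant independent of them. Since $C_a$ is $C^1$, $E(\bar{\chi})$ tends to zero as $\bar{\chi}$ tends to the initial level. Thus $C_a=0$ and eq.~(\ref{E1}) holds.

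The level sets of this solution are the graphs $t=t(s,x)$. Their data are smooth functions of $s$, $W$ and the first two spatial derivatives of $t(s,x)$, so they are smooth in $(s,x)$ up to $s=0$. The form (\ref{normalform}) is obtained by relabelling points with the flow of $dx^i/ds=\lambda n^i/v$, which is also smooth up to $s=0$. Hence the solution reaches the wall. Taking $s_0=0$ gives the existence and smoothness in statement 3, and taking $0<s_0\leq\delta$ gives the first part of statement 4.

To prove uniqueness, take any solution that reaches the wall with the given data. We bring it into the gauge used above. Let $Y=(t,X)$ be the wave map from the region (\ref{normalform}) into $(\mathbb{R}\times\Sigma,\hat{g})$ with $Y=(0,\mbox{id})$ and $n(Y)=\partial_t$ at $\chi=0$. To see that it exists, note that $n=v\,\partial_\chi$ and
\be
\tilde{\Box}Y=-n\left(n(Y)\right)-(\tr k)\,n(Y)+D^iD_iY-D^i(\ln v)\,D_iY\;.
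\ee
The unbounded quantity $\partial_\chi v$ does not appear when $Y$, $n(Y)$ and $\partial_iY$ are taken as the unknowns. In these variables the wave map equation, supplemented by $\partial_\chi Y=n(Y)/v$ and $\partial_\chi\partial_iY=\partial_i(n(Y)/v)$, is symmetric hyperbolic. Its coefficients are continuous in $\chi$ together with their spatial derivatives. The matrix multiplying $\partial_\chi$ is built from $h^{ij}$, which is $C^1$ in $\chi$ because $\partial_\chi h_{ij}=2k_{ij}/v$. By the last part of the existence theorem, the three unknowns exist for small $\chi\geq 0$ and are $C^1$ in $\chi$ with values in $C^\infty(\Sigma)$.

Near $\chi=0$ the map $Y$ is a diffeomorphism, as is each $X(\chi,\cdot)$, and in the new coordinates $C_a=0$. The inverse metric has components $-n(Y^a)\,n(Y^b)+h^{ij}\partial_iY^a\partial_jY^b$, which are $C^1$ in $\chi$ with values in $C^\infty(\Sigma)$. It follows that $W$ is continuous up to the wall with values in $C^\infty(\Sigma)$, and that it takes there the initial values prescribed in and below eq.~(\ref{initial}). It solves eq.~(\ref{hodograph}) for $s>0$, and hence for $s\geq0$. By uniqueness for that system it is the solution already constructed. This completes the proof of statement 3.

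For the stability assertion we use Cauchy stability of the regular equations \cite{HawkingEllis,ChoquetBruhat}: on a compact part of a development with $ff_1\neq0$, data that are close in $C^\infty$ give solutions that are close in $C^\infty$, in suitable coordinates. The data of the reference solution converge as $s\rightarrow0$. Hence a single $\delta$ serves for these data, and for all data near them, at every sufficiently small level $s$. Fix such a level $s_0\in(0,\delta)$. A perturbed solution is close to the reference solution in a neighbourhood of this level set. By the implicit function theorem it has a spacelike Cauchy surface $\phi=\phi_1+s_0^2$ with nearby data. It then reaches the wall by the first part of statement 4, and continuous dependence for eq.~(\ref{hodograph}) shows that the wall data are close. In particular, every universe in statement 1 that is empty, or contains a fluid of the allowed type, remains singular under all sufficiently small perturbations.

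There are many wall data. If $\sigma=+1$, take any closed Riemannian 3-manifold $(\Sigma,h)$, a fluid at rest with any density profile, and $k_{ij}=c\,h_{ij}$ with $c$ constant. The momentum constraint holds, and for large $c$ the Hamiltonian constraint determines a positive $v$. If $\sigma=-1$, a flat torus with a large constant trace-free $k_{ij}$ works in the same way. Therefore {\em no choice of potential removes the singularity from a theory that has a wall}.

Finally, we prove statement 5. Let $m=1$ and solve eq.~(\ref{hodograph}) for $-\delta\leq s\leq\delta$, starting from the wall data and using the definitions (\ref{sdef}) for both signs of $s$. Now $\lambda=2s^2\hat{\kappa}$ is positive for $s\neq0$, so $\chi$ and $t$ increase through zero. Both $\chi$ and $\kappa=d\chi/d\phi$ are negative for $s<0$, and eqs.~(\ref{E1})--(\ref{E3}) are unchanged when both change sign. The preceding arguments therefore show that $s<0$ is a smooth solution on the side $t<0$. The metric $\tg_{ab}$ is $C^2$ across $t=0$, and $p_a$ and the fluid variables are continuous. Since $t$ equals $s^3$ times a smooth positive function,
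\be
\phi-\phi_1=s^2=O\left(|t|^{2/3}\right),\qquad\partial_a\phi=\frac{p_a}{\kappa}=O\left(|t|^{-1/3}\right).
\ee
Thus $\phi$ and $g_{ab}$ are continuous and have locally square integrable first derivatives. The curvature of such a metric is a well defined distribution \cite{GerochTraschen87}.

For fields in this class, $C^0\cap H^1_{loc}$, each field equation is the divergence of a locally square integrable expression plus a locally integrable term. It can therefore be tested against compactly supported fields in $C^0\cap H^1$, a space that is preserved by multiplication by smooth functions of $(g_{ab},\phi)$. The Euler-Lagrange expressions for $(g_{ab},\phi)$ are linear combinations, with such coefficients, of those for $(\tg_{ab},\phi)$. This identity extends from smooth fields by mollification, so it is enough to check the equations for $(\tg_{ab},\phi)$. Equation (\ref{E1}) holds classically. The scalar equation is
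\be
\tn^a\left(\sigma\kappa^2\partial_a\phi\right)-\frac{\sigma}{2}\,(\kappa^2)'\,\tg^{ab}\partial_a\phi\,\partial_b\phi=J\;.
\ee
The flux $\sigma\kappa p_a$ is continuous and the other terms are integrable, so no term supported on the wall arises. The same is true of eq.~(\ref{E3}), because $T_{ab}$ is continuous and the connection is integrable. The continuation is therefore a distributional solution.

Suppose that another continuation reaches the wall from the far side with the same $h$, $k$ and $\psi$, after allowing for the reversal of the normal. The Hamiltonian constraint shows that it has the same value of $\sigma v^2$, hence the same $\sigma$ and the same $v$. Since $f_1$ changes sign at a simple zero, this continuation also lies in $\phi>\phi_1$. By statement 3 it coincides near the wall with ours, and statement 5 is proved.

The conclusion of Ref.~\cite{Faraoni04} thus survives in a different form. The singularity is reached, but the continuation does not enter the region in which $f_1$ has the opposite sign. This needs neither isotropy nor a sign for $V$ or for the spatial curvature. It is an inhomogeneous counterpart of the observation that the kinetic term of a homogeneous scalar changes sign only for exceptional initial conditions \cite{Vikman05,CannataKamenshchik06}. In the Einstein frame the wall generically appears as a cusp $|\chi|^{2/(m+2)}$ in the potential, and FLRW solutions with such potentials were studied in Refs.~\cite{CannataKamenshchik06,BarrowGraham15}.

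For $\omega>0$ every wall lies in the region $f<0$, so models that keep $f$ positive are unaffected. For $\omega<0$ the walls lie in the region of attractive gravity, at the points where the Brans-Dicke parameter $\omega f/f'^{\,2}$ equals $-3/2$, and statements 2--5 apply to them without change. Dust is covered by statements 1 and 2, but not by statements 3--5. We have also not treated timelike or null singular sets, or walls on which $v$ vanishes at some points. The last case is the natural next problem, since a change of sign of $f_1$ is not excluded there.

\begin{thebibliography}{99}

\bibitem{Faraoni04} V. Faraoni, {\em Singularities in scalar-tensor gravity}, Phys. Rev. D {\bf 70}, 047301 (2004).

\bibitem{Starobinsky81} A.A. Starobinsky, Sov. Astron. Lett. {\bf 7}, 36 (1981).

\bibitem{note1} In Refs.~\cite{Faraoni04,Abramo03} the function $f_1$ is written for $\omega=1$. For general $\omega$ the Einstein frame kinetic coefficient is $f_1/f^2$, with $f_1$ as defined here.

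\bibitem{FutamaseMaeda89} T. Futamase and K. Maeda, Phys. Rev. D {\bf 39}, 399 (1989); T. Futamase, T. Rothman and R. Matzner, Phys. Rev. D {\bf 39}, 405 (1989).

\bibitem{Amendola90} L. Amendola, M. Litterio and F. Occhionero, Int. J. Mod. Phys. A {\bf 5}, 3861 (1990).

\bibitem{Abramo03} L.R. Abramo, L. Brenig, E. Gunzig and A. Saa, Phys. Rev. D {\bf 67}, 027301 (2003), gr-qc/0210069.

\bibitem{Abramo03b} L.R. Abramo, L. Brenig, E. Gunzig and A. Saa, {\em Dynamical study of the singularities of gravity in the presence of non-minimally coupled scalar fields}, gr-qc/0305008.

\bibitem{Jarv09} L. J\"arv, P. Kuusk and M. Saal, {\em Remarks on (super-)accelerating cosmological models in general scalar-tensor gravity}, arXiv:0903.4357.

\bibitem{BojowaldKagan06} M. Bojowald and M. Kagan, {\em Singularities in isotropic non-minimal scalar field models}, gr-qc/0604105.

\bibitem{FaraoniLT08} V. Faraoni and N. Lanahan-Tremblay, Phys. Rev. D {\bf 78}, 064017 (2008).

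\bibitem{BCT20} J.D. Barrow, S. Cotsakis and D. Trachilis, {\em The generic sudden singularity in Brans-Dicke theory}, arXiv:2009.01732.

\bibitem{note2} The order is finite if $f$ and $\omega$ are analytic and $f_1$ does not vanish identically. The condition $f'(\phi_1)\neq0$ follows from $\omega(\phi_1)f(\phi_1)\neq0$.

\bibitem{note3} For $V=V_0f^2$ with $V_0>0$, $K=0$ and no matter, an explicit solution in the region $f<0<f_1$ is
$$
\tilde{a}^3=\sin(\nu\tilde{t})\;,\qquad\chi=\sqrt{2/3}\,\ln\tan(\nu\tilde{t}/2)\;,\qquad\nu=\sqrt{3V_0}\;.
$$
It reaches the wall as $\nu\tilde{t}$ decreases to $\pi/2$. With $\omega=1$ it satisfies all the assumptions of Ref.~\cite{Faraoni04}.

\bibitem{HawkingEllis} S.W. Hawking and G.F.R. Ellis, {\em The Large Scale Structure of Space-Time} (Cambridge University Press, Cambridge, 1973), Chap.~7.

\bibitem{ChoquetBruhat} Y. Choquet-Bruhat, {\em General Relativity and the Einstein Equations} (Oxford University Press, Oxford, 2009).

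\bibitem{KinderlehrerNirenberg77} D. Kinderlehrer and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa (4) {\bf 4}, 373 (1977).

\bibitem{Kato75} T. Kato, Arch. Rational Mech. Anal. {\bf 58}, 181 (1975); M.E. Taylor, {\em Partial Differential Equations III} (Springer, New York, 1996), Chap.~16. The version on a closed manifold follows by localization and finite speed of propagation.

\bibitem{RuggeriStrumia81} T. Ruggeri and A. Strumia, Ann. Inst. H. Poincar\'e A {\bf 34}, 65 (1981).

\bibitem{GerochTraschen87} R. Geroch and J. Traschen, Phys. Rev. D {\bf 36}, 1017 (1987).

\bibitem{Vikman05} A. Vikman, Phys. Rev. D {\bf 71}, 023515 (2005).

\bibitem{CannataKamenshchik06} F. Cannata and A.Yu. Kamenshchik, {\em Networks of cosmological histories, crossing of the phantom divide line and potentials with cusps}, gr-qc/0603129.

\bibitem{BarrowGraham15} J.D. Barrow and A.A.H. Graham, {\em New singularities in unexpected places}, arXiv:1505.04003.

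\end{thebibliography}
\end{document}
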